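# The 46 genus-2 curves of Gélin, Howe and Ritzenthaler, counted by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exactly 46 curves of genus 2 have field of moduli $\mathbb Q$ and Jacobian isomorphic to the square of an elliptic curve with complex multiplication by a maximal order. Exactly 13 of them have models over $\mathbb Q$. The known proofs enumerate Hermitian lattices by computer. We give a short unconditional proof, including the 13 equations, that can be checked by hand.

## 1. Introduction

Let $K=\mathbb Q(\sqrt{-m})\subset\mathbb C$, with $m>0$ squarefree. Write $\mathcal O$ for its maximal order, $\Delta$ for its discriminant, $\mathrm{Cl}$ for its class group, and $h=|\mathrm{Cl}|$. A *curve of type $\Delta$* is a genus-2 curve over $\overline{\mathbb Q}$ whose unpolarized Jacobian is isomorphic to $E^2$, where $\operatorname{End}E\cong\mathcal O$.

**Theorem.** *Up to isomorphism, exactly 46 such curves have field of moduli $\mathbb Q$. They are distributed as follows.*

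| $h$ | $-\Delta$ (number of curves) | total |
|---|---|---|
| 1 | 8 (1), 11 (1), 19 (1), 43 (2), 67 (3), 163 (7) | 15 |
| 2 | 20 (1), 24 (1), 40 (2), 52 (2), 88 (2), 148 (3), 232 (5) | 16 |
| 4 | 120 (3), 132 (1), 228 (1), 312 (1), 520 (3), 595 (2), 708 (1), 760 (1), 795 (2) | 15 |

*Exactly 13 have a model over $\mathbb Q$, and the others have no model over $\mathbb R$. Five of the 13 are*
$$y^2=(x^2-m)(x^4+34mx^2+m^2)+2\gamma m\,x(x^2+m)^2, \tag{A}$$
*with the following parameters.*

| $m$ | 11 | 19 | 43 | 67 | 163 |
|---|---|---|---|---|---|
| $\gamma$ | 7 | 27 | 567 | 5859 | 5016627 |

*The other eight are*
$$y^2=\alpha x^5+2\beta D\,x^3+\alpha D\,x, \tag{B}$$
*with the following parameters.*

| $m$ | 2 | 5 | 6 | 10 | 13 | 22 | 37 | 58 |
|---|---|---|---|---|---|---|---|---|
| $D$ | 1 | 5 | 2 | 5 | 13 | 2 | 37 | 29 |
| $\alpha$ | 1 | 2 | 3 | 9 | 18 | 99 | 882 | 9801 |
| $\beta$ | 0 | 1 | 2 | 4 | 5 | 70 | 145 | 1820 |

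### Previous work

Gélin, Howe and Ritzenthaler [GHR] proved the theorem under the Generalized Riemann Hypothesis (GRH). They list 1226 polarizations for 65 discriminants by computer and test the field of moduli of each. They find the equations from numerical theta constants and certify them by a machine computation of endomorphism rings. Narbonne [N] extended the computer enumeration to products of elliptic curves. The appendix to [N], by Fité and Guitart, shows that $h\in\{1,2,4\}$, which removes GRH.

The lattice we attach to a curve is equivalent to Kani's refined Humbert invariant [K]. Kani and Kır determined which invariants occur (see [Kı]) and counted the curves with a given invariant [KK]. Lorenzo García and Ritzenthaler [LR] showed that, for maximal orders, these curves form one Galois orbit. Section 2 overlaps with these results, but proves what it needs directly.

### What is new

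The new contribution is the proof. Field of moduli $\mathbb Q$ forces a finite group of rotations of three-space to map onto $\mathrm{Cl}$. This gives $h\mid4$ at once. For $h>1$ it also supplies axes of symmetry, in whose coordinates we can write down every solution. The enumeration of polarizations is replaced by quadratic residue tests on 39 triples and a seven-line table of binary forms. The equations follow from two substitutions, with no numerical approximation.

The use of quaternion orders for $h=1$ goes back to Hayashida [H] and Rodriguez-Villegas [R]. The description of Galois conjugates and the obstruction over $\mathbb R$ follow [GHR], and are reproved here.

### Classical results used

**(F1) Class numbers** (Heegner, Baker, Stark, Arno; see [A], [Wa]). The fields with $\mathrm{Cl}$ trivial, $C_2$ or $C_2^2$ are as follows.

- $h=1$: $m=1,2,3,7,11,19,43,67,163$.
- $h=2$, $\Delta$ even: $m=5,6,10,13,22,37,58$. Here $m=p$ or $2p$, with $p$ an odd prime and $(2/p)=-1$.
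- $h=2$, $\Delta$ odd: $m=15,35,51,91,115,123,187,235,267,403,427$. Here $m=pq$ with $(p/q)=(q/p)=-1$.
- $\mathrm{Cl}\cong C_2^2$: the 24 values of $m$ in the first table of Section 4.

The earlier proofs also start from these lists.

**(F2) Curves** (Torelli, Weil, Bolza; see [BL, Ch. 11]). Taking Jacobians is a Galois-equivariant bijection from genus-2 curves to indecomposable principally polarized abelian surfaces, and it preserves automorphism groups. If $\operatorname{Aut}C$ is not cyclic of order 2 or 10, then $C$ has a non-hyperelliptic involution.

**(F3) Complex multiplication** [S, II.2.2, II.4.3]. The group $\operatorname{Gal}(\overline{\mathbb Q}/K)$ permutes the elliptic curves $\mathbb C/\mathfrak a$, for $[\mathfrak a]\in\mathrm{Cl}$, transitively and compatibly with the action of $\mathcal O$.

**(F4) Rational quadratic forms** (Hasse–Minkowski and Hilbert reciprocity). Two positive definite rational forms with the same rank and determinant are isometric if and only if they are isometric over $\mathbb Q_p$ for every odd $p$. The condition at $p$ holds if both forms are unimodular at $p$. If they are $f\perp\langle n\rangle$ and $f'\perp\langle n'\rangle$, with $f,f'$ unimodular and $n,n'$ of valuation 1, it holds exactly when $nn'$ is a square in $\mathbb Q_p$.

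The classical results on ternary forms, type numbers, bielliptic curves and singular moduli are stated where they are used, in Sections 6 and 7.

## 2. From curves to lattices

Put $L=\mathcal O^2$. Let $M\in M_2(\mathcal O)$ be positive definite Hermitian of determinant 1. Let $A(\mathfrak a,M)$ be $(\mathbb C/\mathfrak a)^2$, polarized by the product polarization composed with $M$. All principal polarizations of $(\mathbb C/\mathfrak a)^2$ arise this way [BL, Thm. 5.2.4]. Write $A_M=A(\mathcal O,M)$.

The period lattice of $A(\mathfrak a,M)$ is $\mathfrak aL$. Its Hermitian form is $M/\mathrm{Nm}(\mathfrak a)$, up to a constant depending only on $K$. So an isomorphism $A_M\to A(\mathfrak a,M')$ is a matrix $P\in \mathrm{GL}_2(K)$ with
$$PL=\mathfrak aL,\qquad P^*M'P=\mathrm{Nm}(\mathfrak a)\,M. \tag{1}$$

For $M=\left(\begin{smallmatrix}a&b\\ \bar b&d\end{smallmatrix}\right)$, the matrix $P_0=\left(\begin{smallmatrix}b&d\\-a&-\bar b\end{smallmatrix}\right)\in\mathrm{GL}_2(\mathcal O)$ satisfies
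$$P_0^*MP_0=\overline M,\qquad P_0\overline{P_0}=-1. \tag{2}$$
Thus $A_M$ is isomorphic to its complex conjugate. By (F3), the conjugates of $A_M$ over $\mathbb Q$ are therefore exactly the surfaces $A(\mathfrak a,M)$.

**Definition.** Let $(W,Q)$ be a rational quadratic space isometric to $\langle1,1,m\rangle$. Give $\mathbb Q\oplus W$ the form
$$N(t+w)=t^2-Q(w),$$
and put $B(x,y)=N(x+y)-N(x)-N(y)$. A *pointed lattice* is a rank-4 lattice $H\subset\mathbb Q\oplus W$ such that $1\in H$, $N(H)\subset\mathbb Z$, and the discriminant of $H$ (the Gram determinant of $B$) is $\Delta$. Isomorphisms are isometries fixing 1.

The *trace* $B(t+w,1)=2t$ is integral on $H$. Hence $\iota:t+w\mapsto t-w$ is an automorphism of $H$. Let $G$ be the finite group of rotations of $W$ that preserve $H$.

The main example is the lattice of self-adjoint endomorphisms of $A_M$:
$$H_M=\{X\in M_2(\mathcal O):X^*M=MX\},\qquad N=\det .$$
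Multiplication by $M$ maps it isometrically onto the Hermitian matrices over $\mathcal O$, whose determinant form is $xy-z\bar z$. So its discriminant is $\Delta$, and Witt cancellation gives $W\cong\langle1,1,m\rangle$. Here $W$ consists of the traceless self-adjoint matrices, and $X^2=Q(X)$ for $X\in W$.

**Lemma 1.** *Up to composition with $\iota$, the isomorphisms $H_M\to H_{M'}$ are exactly the maps $X\mapsto PXP^{-1}$, where $P$ satisfies (1) for some $\mathfrak a$.*

*Proof.* Such a map is clearly an isomorphism. Conversely, $W\otimes K$ is the space of all traceless matrices, whose special orthogonal group is $\mathrm{PGL}_2(K)$. So, up to $\iota$, any isomorphism is conjugation by some $P\in\mathrm{GL}_2(K)$. The elements of $H_M$ are then self-adjoint for both $M$ and $P^*M'P$. They span $M_2(K)$, so $P^*M'P=cM$ for a scalar $c>0$.

We claim that $H_M$ generates $M_2(\mathcal O)$ as an $\mathcal O$-algebra. It suffices to check this over the algebraic closure $k$ of each residue field. Symmetric integer matrices are Hermitian, so the $k$-span of $H_M$ contains $M^{-1}vv^{T}$ for all $v\in k^2$. Now
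$$(M^{-1}vv^T)(M^{-1}ww^T)=(v^TM^{-1}w)\,M^{-1}vw^T .$$
The scalar factor is nonzero for a dense set of pairs $(v,w)$. So these products span $M_2(k)$, which proves the claim.

Hence $P$ normalizes $M_2(\mathcal O)$. The lattice $PL$ is therefore stable under $M_2(\mathcal O)$, so it equals $\mathfrak aL$ for some $\mathfrak a$. Taking determinants gives $(\det P)=\mathfrak a^2$ and $c=\mathrm{Nm}(\mathfrak a)$. ∎

Take $M'=M$. Since $\iota$ has determinant $-1$ on $W$, the group $G$ consists of the solutions $P$ of (1) modulo scalars. We obtain a homomorphism
$$\chi:G\to\mathrm{Cl},\qquad P\mapsto[\mathfrak a],\qquad\text{with}\quad\ker\chi=\operatorname{Aut}(A_M)/\mathcal O^\times .$$
By the description of the conjugates, **$A_M$ has field of moduli $\mathbb Q$ if and only if $\chi$ is surjective.**

The image of $\chi$ is killed by 2, because $\mathfrak a^2=(\det P)$. A rotation group of a three-dimensional lattice is one of
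$$C_k\ (k=1,2,3,4,6),\qquad D_k\ (k=2,3,4,6),\qquad A_4,\qquad S_4, \tag{3}$$
where $D_k$ has order $2k$. Each is generated by two elements. So field of moduli $\mathbb Q$ forces $\mathrm{Cl}$ to be trivial, $C_2$ or $C_2^2$. **From now on $K$ is one of the fields in (F1).**

**Lemma 2.** *Every pointed lattice $H$ is isomorphic to some $H_M$.*

*Proof.* Since $Q$ represents 1 rationally, $H$ has a primitive isotropic vector $e$. Write $B(e,H)=k\mathbb Z$ with $k>0$. Then $N$ is integral on $H+\mathbb Ze/k$, which has discriminant $\Delta/k^2$. Discriminants of integral quaternary forms are $0$ or $1$ modulo 4, and $\Delta$ is fundamental. Hence $k=1$.

So a hyperbolic plane splits off: $N\cong xy-g$, with $g$ a positive binary form of discriminant $\Delta$. By Witt cancellation $g\cong\langle1,m\rangle$ over $\mathbb Q$, so $g$ lies in the principal genus. By Gauss this genus is the group of squares in $\mathrm{Cl}$ [C, §3], which is trivial. Thus $g$ is the norm form of $\mathcal O$.

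It follows that $H$ is isometric to the lattice of Hermitian matrices over $\mathcal O$. After a change of sign if necessary, 1 maps to a positive definite matrix $M$ of determinant 1. Now multiply by $M^{-1}$. ∎

**Proposition 3.** *The curves of type $\Delta$ with field of moduli $\mathbb Q$ correspond bijectively to the isomorphism classes of pointed lattices $H$ such that $\chi$ is surjective and $H$ contains no element $(1+w)/2$ with $w\in W$, $Q(w)=1$.*

*For such a curve $C$, the following are equivalent:*

- $\operatorname{Aut}C\ne\{\pm1\}$;
- *$C$ has a non-hyperelliptic involution;*
- *$H\cap W$ contains a vector $w$ with $Q(w)=1$.*

*Proof.* By Lemmas 1 and 2, classes of pointed lattices correspond to Galois orbits of the surfaces $A(\mathfrak a,M)$. An orbit is a single point exactly when $\chi$ is surjective. The excluded elements are the self-adjoint idempotents other than 0 and 1, and these exist exactly when the polarization decomposes. Now apply (F2).

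The vectors of $H\cap W$ with $Q(w)=1$ are exactly the non-scalar involutions in $\operatorname{Aut}A_M$. Since $G$ has no element of order 5, (F2) gives the equivalences. ∎

## 3. Axes of symmetry

A *root* of $H$ is a primitive vector $X\in H\cap W$ such that the half-turn about $X$ lies in $G$. Its *norm* is $Q(X)$. The half-turn composed with $\iota$ is the reflection that negates $X$. So a primitive $X$ is a root exactly when the orthogonal projection of $H$ to $\mathbb QX$ lies in $\frac12\mathbb ZX$.

**Lemma 4.** *Let $h>1$, and let $X$ be a root of norm $n$.*

1. *The integer $n$ is a squarefree divisor of $\Delta$.*
2. *The half-turn about $X$ lies in $\ker\chi$ if and only if $n\in\{1,m\}$.*
3. *For every odd prime $p\mid n$, the number $mn$ is a square in $\mathbb Q_p$.*

*Proof.* Orthogonal elements of $W$ anticommute, so the half-turn is conjugation by the matrix $X$. By Lemma 1, $XL=\mathfrak aL$ with $\mathfrak a^2=(n)$. Thus $\mathfrak a=\bar{\mathfrak a}$. Since $X$ is primitive, no integer greater than 1 divides $\mathfrak a$. So $\mathfrak a$ is a product of distinct ramified primes, which proves part 1.

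As $\mathcal O^\times=\{\pm1\}$, a generator of such an ideal is real or purely imaginary. It is therefore $\pm1$ or $\pm\sqrt{-m}$, which proves part 2.

For odd $p\mid n$, the projection property gives $H\otimes\mathbb Z_p=\mathbb Z_p\perp\mathbb Z_pX\perp F$. Here $F$ is unimodular, because $p^2\nmid\Delta$. Comparing $W$ with $\langle1,1,m\rangle$ by (F4) proves part 3. ∎

**Lemma 5.** *Let $H$ be as in Proposition 3. If $h=2$, it has a root of norm different from $1$ and $m$. If $h=4$, it has three mutually orthogonal roots whose half-turns map to the three nontrivial ideal classes.*

*Proof.* We must show that $\chi$ splits. A surjection from a group in (3) onto $C_2$ or $C_2^2$ splits unless it is $C_4\to C_2$ or $D_4\to C_2^2$. In both cases the kernel is generated by the square of a quarter-turn $\rho$. By Proposition 3, the axis of $\rho$ then contains a vector of norm 1. The plane perpendicular to the axis has an orthogonal basis $Y,\rho Y$. So $W$ has square determinant and $m=1$, a contradiction. ∎

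## 4. Class number four

Let $X_1,X_2,X_3$ be the roots given by Lemma 5. Their norms $n_1,n_2,n_3$ are distinct and greater than 1, since the norm determines the ideal class. Put $H_0=\mathbb Z\oplus\bigoplus\mathbb ZX_i$. Then
$$H_0\subset H\subset\tfrac12H_0 .$$
So $H$ is determined by a subgroup $\mathcal C$ of $\frac12H_0/H_0=\mathbb F_2^4$. Write its elements as words $c_0c_1c_2c_3$ with $c_i\in\{0,1\}$. The integrality and discriminant conditions on $H$ become
$$c_0\equiv n_1c_1+n_2c_2+n_3c_3\pmod 4\ \ \text{ on }\mathcal C,\qquad |\mathcal C|^2\,|\Delta|=16\,n_1n_2n_3. \tag{4}$$

Thus $n_1n_2n_3/m$ is a square, and each odd prime factor of $m$ divides exactly one $n_i$. The discriminant has three prime factors. With $p,q,r$ denoting odd primes, the possible triples are therefore:

- $(p,q,r)$, if $m=pqr$;
- $(2,2p,q)$ and $(2,p,2q)$, if $m=pq$;
- $(2,p,q)$ and $(2,2p,2q)$, if $m=2pq$.

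By (F4), the condition $\langle n_1,n_2,n_3\rangle\cong\langle1,1,m\rangle$ is equivalent to
$$n_jn_k\text{ is a square modulo every odd prime dividing }n_i,\qquad\{i,j,k\}=\{1,2,3\}. \tag{5}$$

Conversely, take one of these triples satisfying (5), and a subgroup $\mathcal C$ satisfying (4). They define a pointed lattice with roots $X_i$, and $\chi$ is surjective by Lemma 4(2). The equation $\sum n_ix_i^2=4$ has no integer solution, so $H\cap W$ has no vector of norm 1. By Proposition 3 we obtain a curve with automorphism group $\{\pm1\}$.

It follows that $|G|=4$, so the $\pm X_i$ are the only roots. They are distinguished by their norms, and sign changes act trivially on $\frac12H_0/H_0$. Hence different data give different curves.

Here are all the triples. A subscript is a prime at which (5) fails. The bold triples satisfy (5).

| $m$ | triple | $m$ | triples | $m$ | triples |
|---|---|---|---|---|---|
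| 195 | $(3,5,13)_3$ | 21 | $(2,6,7)_3$, $(2,3,14)_7$ | 30 | **(2,3,5)**, $(2,6,10)_3$ |
| 435 | $(3,5,29)_5$ | 33 | **(2,6,11)**, $(2,3,22)_3$ | 42 | $(2,3,7)_3$, $(2,6,14)_7$ |
| 483 | $(3,7,23)_3$ | 57 | $(2,6,19)_3$, **(2,3,38)** | 70 | $(2,5,7)_7$, $(2,10,14)_5$ |
| 555 | $(3,5,37)_3$ | 85 | $(2,10,17)_{17}$, $(2,5,34)_5$ | 78 | $(2,3,13)_3$, **(2,6,26)** |
| 595 | **(5,7,17)** | 93 | $(2,6,31)_3$, $(2,3,62)_{31}$ | 102 | $(2,3,17)_{17}$, $(2,6,34)_3$ |
| 627 | $(3,11,19)_3$ | 133 | $(2,14,19)_7$, $(2,7,38)_7$ | 130 | **(2,5,13)**, $(2,10,26)_5$ |
| 715 | $(5,11,13)_5$ | 177 | **(2,6,59)**, $(2,3,118)_3$ | 190 | $(2,5,19)_5$, **(2,10,38)** |
| 795 | **(3,5,53)** | 253 | $(2,22,23)_{11}$, $(2,11,46)_{23}$ | | |
| 1435 | $(5,7,41)_5$ | | | | |

It remains to solve (4) for the nine survivors. We reorder some triples so that those in one row agree modulo 4.

| $(n_1,n_2,n_3)$ | nonzero words allowed | order of $\mathcal C$ | choices of $\mathcal C$ |
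|---|---|---|---|
| (5,17,7), (5,53,3) | 1100, 0011, 1010, 0101, 1111 | 4 | 2 each |
| (2,6,11), (2,38,3), (2,6,59) | 0110, 1101, 1011 | 4 | 1 each |
| (2,6,26), (2,10,38) | 0110, 0101, 0011 | 4 | 1 each |
| (2,3,5) | 1001, 0011, 1110 | 2 | 3 |
| (2,5,13) | 1010, 1001, 0111 | 2 | 3 |

This gives **15 curves**, all with automorphism group $\{\pm1\}$.

## 5. Class number two

Let $X$ be a root of norm $n\notin\{1,m\}$. If $\Delta=-pq$, we may assume $n=p$. Lemma 4(3) then gives $(q/p)=1$, contrary to (F1). So $\Delta=-4m$, with $m=p$ or $2p$. If $p\mid n$, then $mn=2p^2$, which again contradicts Lemma 4(3). Hence $n=2$.

Conversely, a root of norm 2 makes $\chi$ surjective. We therefore classify the pointed lattices with a root $X$ of norm 2.

Every element of $H$ has the form $(t+xX+y)/2$, with $t,x\in\mathbb Z$ and $y\in W$ perpendicular to $X$. Let $F$ be the rank-2 lattice of all $y$ that occur, and put $f=Q|_F$. Integrality of $N$ says that $t^2-2x^2\equiv f(y)\pmod4$. The residue of $t^2-2x^2$ modulo 4 determines $t$ and $x$ modulo 2. Since $1,X\in H$, it follows that
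$$H=\{(t+xX+y)/2:\ t,x\in\mathbb Z,\ y\in F,\ t^2-2x^2\equiv f(y)\!\!\pmod 4\}. \tag{6}$$

The congruence also shows that $f(y+y')-f(y)-f(y')$ is even. So
$$f=[a,b,c]:=ay_1^2+2by_1y_2+cy_2^2,\qquad a,b,c\in\mathbb Z .$$
The lattice (6) has index 4 in $\frac12(\mathbb Z\oplus\mathbb ZX\oplus F)$, so its discriminant is $-2(ac-b^2)$. Thus $ac-b^2=2m$.

Conversely, let $f=[a,b,c]$ be positive with $ac-b^2=2m$. Then $b\equiv ac\pmod2$, so
$$f(y)\equiv(ay_1+cy_2)^2-2\mu(y)^2\pmod 4$$
for an integral linear form $\mu$. The congruence in (6) is therefore a linear condition modulo 2. So (6) defines an integral lattice of discriminant $\Delta$ with root $X$.

Since $\langle1,1\rangle\cong\langle2,2\rangle$, the remaining condition $W\cong\langle1,1,m\rangle$ says that $f\cong\langle2,m\rangle$ over $\mathbb Q$. By (F4), this holds exactly when one, and hence every, value of $f$ prime to $p$ is a nonresidue modulo $p$.

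Each $\mathrm{GL}_2(\mathbb Z)$-class of forms has a unique representative with $0\le2b\le a\le c$. Then $3b^2\le 2m$, and factoring $2m+b^2$ gives the complete list.

| $m$ | nonresidue values (kept) | residue values (discarded) |
|---|---|---|
| 5 | [2,0,5] | [1,0,10] |
| 6 | [2,0,6] | [1,0,12], [3,0,4], [4,2,4] |
| 10 | [2,0,10], [3,1,7] | [1,0,20], [4,0,5], [4,2,6] |
| 13 | [2,0,13], [5,2,6] | [1,0,26], [3,1,9] |
| 22 | [2,0,22], [6,2,8] | [1,0,44], [4,0,11], [3,1,15], [5,1,9], [4,2,12] |
| 37 | [2,0,37], [5,1,15], [6,2,13] | [1,0,74], [3,1,25], [9,4,10] |
| 58 | [2,0,58], [3,1,39], [8,2,15], [10,2,12], [11,4,12] | [1,0,116], [4,0,29], [9,1,13], [4,2,30], [5,2,24], [6,2,20] |

A kept form represents neither 1 nor 4. So $2x^2+f(y)=1$ is insoluble, and each kept form gives a curve by Proposition 3.

A vector of norm 1 in $H\cap W$ corresponds to a solution of $2x^2+f(y)=4$. One exists exactly when $f$ represents 2, that is, when $f=[2,0,m]$. This distinguishes that curve from the others. For the other forms $|G|=2$, so $H$ determines $\pm X$ and hence $f$. The curves are therefore distinct, and we obtain **16 curves**.

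## 6. Class number one

Here $\chi$ is always surjective. Exactly one pointed lattice comes from a decomposable polarization, because both elliptic factors must be $\mathbb C/\mathcal O$.

**The case $|\Delta|\le8$.** Let $\Lambda$ be the projection of $2H$ to $W$. It determines $H$, which consists of the $(t+w)/2$ with $t\in\mathbb Z$, $w\in\Lambda$ and $t^2\equiv Q(w)\pmod4$. The form $Q|_\Lambda$ has determinant $4|\Delta|$, and its values are $0$ or $1$ modulo 4. For a curve it does not represent 1, so its minimum is at least 4.

Gauss's bound for positive ternary forms is $\min^3\le2\det$, with equality only for the face-centred cubic lattice [Ca, Ch. II, Thm. III]. It gives $64\le8|\Delta|$. So there is no curve for $\Delta=-3,-4,-7$, and at most one for $\Delta=-8$. Section 7 constructs that one.

**The case $\Delta=-p$, with $p=11,19,43,67,163$.** Put $S=H\cap W$. Some element of $H$ has trace 1, since otherwise $H=\mathbb Z\perp S$ would have even discriminant. So $\mathbb Z\oplus S$ has index 2 in $H$, and the bilinear form $-B$ on $S$ has determinant $2p$. That is, $Q|_S$ is a positive integral ternary form of half-discriminant $p$.

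The even Clifford algebra gives a bijection from the classes of such forms to the isomorphism classes of maximal orders in the quaternion algebra ramified at $p$ and $\infty$ [V, Main Thm. 22.1.1]. This algebra is $(-1,-p)_{\mathbb Q}$. So every such form has the same even Clifford algebra and determinant as $\langle1,1,p\rangle$ over $\mathbb Q$, and is rationally isometric to it.

Each such form $S$ comes from exactly one $H$. Indeed, the alternating form $B$ on $S/2S$ has a one-dimensional radical, generated by a primitive vector $y$. The only candidate is
$$H=\mathbb Z+S+\mathbb Z\,\tfrac{1+y}{2}.$$
In a basis $y,e,e'$ of $S$, the half-discriminant is congruent to $-Q(y)B(e,e')^2$ modulo 4. Since $p\equiv3\pmod 4$, this gives $Q(y)\equiv1\pmod4$. So $H$ is integral, and it is a pointed lattice.

The number of pointed lattices is thus the type number of the quaternion algebra. For primes $p\equiv3\pmod8$ with $p>3$, the Deuring–Eichler formula [V, Ch. 30] gives this number as
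$$h(-p)+\begin{cases}(p+5)/24,&p\equiv7\pmod{12},\\(p+13)/24,&p\equiv11\pmod{12}.\end{cases}$$
Its five values are $2,2,3,4,8$. Removing the decomposable class leaves $1,1,2,3,7$ curves. Together with $\Delta=-8$, this gives **15 curves**.

The total is $15+16+15=46$.

## 7. Models over $\mathbb Q$

Let $C$ be one of these curves, with Jacobian $A_M$. A real model of $C$ induces an involution $v\mapsto P\bar v$ of $L$ that conjugates the Hermitian form. Thus $P^*MP=\overline M$ and $P\overline P=1$. By (2), $PP_0^{-1}$ is an automorphism of $A_M$. If $\operatorname{Aut}C=\{\pm1\}$, then $P=\pm P_0$ and $P\overline P=-1$, a contradiction.

So only the curves with a non-hyperelliptic involution can have real models. By Sections 4–6, they can occur only for the 13 values of $m$ in (A) and (B). To finish, we show that for each of these values the curves of type $\Delta$ with such an involution form exactly one Galois orbit, which contains the stated curve. As that curve is defined over $\mathbb Q$, the orbit is then a single point.

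### Gluing

We use Jacobi's description of bielliptic curves (see [HLP, §3]). A genus-2 curve with a non-hyperelliptic involution can be written
$$C:\ y^2=\prod_{k=1}^3(u^2-U_k),$$
with the $U_k$ distinct and nonzero. Let $E_\pm$ be the elliptic curves $y^2=\prod(x-U_k^{\pm1})$. Then $\operatorname{Jac}C$ is the quotient of $E_+\times E_-$ by the graph of the isomorphism
$$\psi:E_+[2]\to E_-[2],\qquad (U_k,0)\mapsto(U_k^{-1},0).$$

The period lattice of $\operatorname{Jac}C$ is stable under $\mathcal O$ exactly when $E_\pm\cong\mathbb C/\mathfrak a_\pm$ for some ideals $\mathfrak a_\pm$ and $\psi$ is $\mathcal O$-linear. It then contains $\mathfrak a_+\oplus\mathfrak a_-$ with quotient $\mathcal O/2\mathcal O$, so its Steinitz class is $[\mathfrak a_+\mathfrak a_-]$. Since $\mathrm{Cl}$ is killed by 2, such a curve has type $\Delta$ exactly when $E_+\cong E_-$.

Up to Galois conjugacy, we may therefore take $E_+=E_-=\mathbb C/\mathcal O$ and $\psi\in(\mathcal O/2\mathcal O)^\times$. Write this elliptic curve as $y^2=\prod(x-e_k)$, and let $\psi$ send $e_k$ to $e_k'$. Then $U_k$ is an affine function of $e_k$, and $U_k^{-1}$ is an affine function of $e'_k$. For $\{i,j,k\}=\{1,2,3\}$ we have
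$$\frac{U_i^{-1}-U_j^{-1}}{U_j-U_i}=\frac{U_k}{U_1U_2U_3}.$$
So, after rescaling $u$,
$$U_k=\frac{e_i'-e_j'}{e_j-e_i}. \tag{7}$$

Conversely, if the numbers (7) are distinct, they define a curve with this gluing. Indeed, the cyclic sums $\sum(e_i-e_j)U_k$ and $\sum(e'_i-e'_j)U_k^{-1}$ vanish, and these are the two affine relations. The choice $\psi=1$ makes the $U_k$ equal, so $\psi\neq1$.

### The prime 2 is inert: $m=11,19,43,67,163$

Here $\psi$ is a 3-cycle. Normalize $e=(0,1,\lambda)$ and $e'=(\lambda,0,1)$. The numbers (7) are
$$\frac1{1-\lambda},\qquad\frac{\lambda-1}{\lambda},\qquad\lambda .$$
They are distinct because $j(\mathcal O)\ne0$. The monic cubic with these roots takes the value $1$ at $0$ and $-1$ at $1$. So $C$ is
$$y^2=2u^6-3u^4-3u^2+2+\kappa(u^4-u^2) \tag{8}$$
for some $\kappa$, and $u\mapsto1/u$ changes the sign of $\kappa$. The usual formula for the $j$-invariant gives $j(E_+)=1728+64\kappa^2$.

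The five values of $j(\mathcal O)$ are $-32^3$, $-96^3$, $-960^3$, $-5280^3$ and $-640320^3$ [C, §12.C]. They equal $1728-64m\gamma^2$, with $\gamma$ as in the Theorem. So both 3-cycles give the curve (8) with $\kappa=\gamma\sqrt{-m}$.

Substitute $u=(x+\sqrt{-m})/(x-\sqrt{-m})$ and multiply by $(x-\sqrt{-m})^6$. The right side of (8) becomes $-2$ times the right side of (A).

### The prime 2 is ramified: $m=2,5,6,10,13,22,37,58$

Here there is one choice of $\psi$. It fixes the point $T$ of order 2 killed by the prime above 2, and swaps the other two. Normalize $e=(1,-1,s)$ and $e'=(-1,1,s)$. The numbers (7) are
$$\frac{1-s}{1+s},\qquad\frac{1+s}{1-s},\qquad1 .$$
They are distinct because $j(\mathcal O)\neq1728$, so that $s\neq0$. Thus $C$ is
$$y^2=(u^2-1)\big((u^2-1)^2-s^2(u^2+1)^2\big).$$
The substitution $u=(x+1)/(x-1)$ turns this into
$$y^2=x^5+(2-4/s^2)\,x^3+x. \tag{9}$$

Put $\tau=\sqrt{-m}$. In the Legendre model of $\mathbb C/\mathcal O$, the half-periods $\tau/2$, $1/2$, $(1+\tau)/2$ have abscissae $0$, $1$, $\lambda=\lambda(\tau)$. The point $T$ is $(1+\tau)/2$ for odd $m$ and $\tau/2$ for even $m$. Hence
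$$s^2=\begin{cases}1-4\lambda(1-\lambda)=1-G_m^{-24},&m\text{ odd},\\[2pt] 1+4\lambda/(1-\lambda)^2=1+g_m^{-24},&m\text{ even},\end{cases}$$
where $G_m$ and $g_m$ are the Weber–Ramanujan class invariants. Their classical values ([We, Table VI]; see also [B, Ch. 34]) are
$$G_5^4=g_{10}^2=\tfrac{1+\sqrt5}2,\qquad G_{13}^4=\tfrac{3+\sqrt{13}}2,\qquad G_{37}^4=6+\sqrt{37},$$
$$g_2=1,\qquad g_6^6=g_{22}^2=1+\sqrt2,\qquad g_{58}^2=\tfrac{5+\sqrt{29}}2 .$$

In each case the twelfth power of the invariant is the number $\alpha+\beta\sqrt D$ from the Theorem, and $\alpha^2-\beta^2D=(-1)^m$. For both parities of $m$ we get
$$s^2=\frac{2\alpha}{\alpha+\beta\sqrt D},\qquad\text{so}\qquad 2-\frac4{s^2}=-\frac{2\beta\sqrt D}{\alpha}.$$
Replacing $x$ by $ix/D^{1/4}$ in (9) and rescaling $y$ gives (B). This also supplies the curve for $\Delta=-8$ needed in Section 6, and completes the proof of the Theorem. ∎

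**Remark.** For $m\ne11$, the polynomials in (A) and (B) are those of [GHR, Table 4], up to a constant factor. For $m=11$ that table has $y^2=2x^6+11x^3-22$. Put $\eta=(1-\sqrt{-11})/2$ and choose $\xi$ with $\xi^3=-\sqrt{-11}$. The substitution $x=\xi(\eta u+\sqrt3)/(\eta u-\sqrt3)$ turns their curve into (8) with $\kappa=7\sqrt{-11}$.
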